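# Self-confined clusters of the fully nonlinear run-and-tumble equation: existence in every dimension, a steepness threshold, and nonlinear stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study run-and-tumble bacteria that produce their own attractant through $-\Delta S+\alpha S=\rho$. For the sign response, and for every sufficiently steep response, finite-mass steady states exist in every dimension, for every sensitivity and every $\alpha>0$. Clusters do not exist when the response has slope below 1, and this constant is optimal. For the sign response, the cluster is exponentially stable under radial perturbations for all parameters. For small sensitivity and a long-range signal, it is exponentially stable modulo translations under arbitrary small perturbations.

## 1. Introduction

Let $V$ be the unit ball of $\mathbb R^d$, $d\ge1$, with normalised Lebesgue measure, and let $\langle\cdot\rangle$ denote the average over $V$. We study

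$$\partial_tf+v\cdot\nabla_xf=\langle\lambda f\rangle-\lambda f,\qquad \lambda=1-\chi\psi(v\cdot\nabla\log S),\qquad -\Delta S+\alpha S=\rho:=\langle f\rangle. \tag{1}$$

Here $\chi\in(0,1)$, $\alpha>0$, and $\psi:\mathbb R\to[-1,1]$ is odd and nondecreasing. Changing the radius of $V$ amounts to changing $\alpha$. Since (1) is invariant under $f\mapsto Mf$, all solutions and steady states are taken to be probability densities.

Write $r=|x|$, $\hat x=x/r$ and $u=v\cdot\hat x$. *Radial* means invariant under $O(d)$ acting on $x$ and $v$ together. A *cluster* is a radial steady state with $S'(r)\le0$ for large $r$. The space $X_\gamma$ has the norm $\|h\|_\gamma=\int e^{\gamma|x|}\langle|h|\rangle\,dx$.

### Previous results

For a prescribed signal, convergence to equilibrium was proved by Calvez, Raoul and Schmeiser [2] in dimension one, and by Mischler and Weng [3] and Evans and Yoldaş [1] in all dimensions. Other kernels and unbounded velocities are treated in [4, 5]. Evans and Yoldaş also handle a small perturbation of a prescribed signal. They pose the existence of steady states of (1) as an open problem [1, §4.1].

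For (1) itself, Calvez [6] constructed a cluster when $d=1$ and $\psi=\operatorname{sgn}$. Calvez and Hoffmann [7] proved nonlinear stability for the one-dimensional drift-diffusion limit, and named the stability of the kinetic cluster as a key open problem. Calvez, Favre and Hoffmann [8] treat the one-dimensional two-velocity model, nonlinearly for $\alpha=0$ and at the linearised level for $\alpha>0$.

I know of no earlier construction of clusters of (1) for $d\ge2$ or for continuous $\psi$, and of no nonlinear stability theorem for them in any dimension.

### New results

**Theorem 1 (existence).** Let $d\ge1$, $\chi\in(0,1)$ and $\alpha>0$ be arbitrary.

(a) For $\psi=\operatorname{sgn}$ there is exactly one cluster $F_*$ with $S'<0$ on $(0,\infty)$. It does not depend on $\alpha$, and its spatial density is strictly decreasing in $r$.

(b) There is $\eta=\eta(d,\chi,\alpha)>0$ such that (1) has a cluster with $S'<0$ on $(0,\infty)$ whenever $\psi(\eta)\ge1-\eta$.

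These clusters are bounded and have a finite exponential moment.

The case $d=1$ of (a) is due to Calvez. Part (b) covers, for example, $\psi(m)=\tanh(m/\delta)$ for small $\delta$. Some steepness is necessary.

**Theorem 2 (the critical slope is 1).** Let $d\ge1$.

(a) If $\chi\psi(m)\le\kappa m$ for all $m\ge0$, with $\kappa<1$, then (1) has no cluster for any $\alpha>0$.

(b) For every $\kappa>1$ and $B\ge\kappa$ there is $\alpha_0>0$ such that (1) has a cluster whenever $\alpha<\alpha_0$, $\psi$ is continuous, $\chi\psi(m)\ge\kappa m$ on $[0,\sqrt\alpha]$, and $\chi\psi\le B\sqrt\alpha$.

For $\psi=\operatorname{sgn}$, a *solution* is a mild solution $f\in C([0,\infty);L^1)$ with a measurable rate $\lambda\in[1-\chi,1+\chi]$ given by (1) wherever $v\cdot\nabla S\ne0$. Solutions exist for all initial densities (§2). Put

$$D=\langle v_1^2\rangle=\frac1{d+2},\qquad \theta=\frac{\langle|v_1|\rangle}{D}.$$

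**Theorem 3 (nonlinear stability).** Let $d\ge1$ and $\psi=\operatorname{sgn}$.

(a) For all $\chi$ and $\alpha$ there are $\delta_0,\gamma_0,\sigma,C>0$ such that every radial solution with $|f(0)-F_*|\le\delta_0F_*$ satisfies
$$\|f(t)-F_*\|_{\gamma_0}\le Ce^{-\sigma t}\|f(0)-F_*\|_{\gamma_0}.$$

(b) Let $0<\sqrt a<\gamma<\theta$. There are $\chi_0,\delta_0,\sigma,C>0$ such that the following holds for $\chi<\chi_0$ and $\alpha=a\chi^2$. Every solution, with no symmetry assumed, such that $\delta:=\|f(0)-F_*\|_{\gamma\chi}\le\delta_0$ satisfies
$$\|f(t)-F_*(\cdot-x_\infty,\cdot)\|_{\gamma\chi}\le C\delta\,e^{-\sigma\chi^2t}$$
for some $x_\infty$ with $|x_\infty|\le C\delta/\chi$.

The scaling in (b) is the usual parabolic one. The condition $\sqrt a<\theta$ says that the signal decays more slowly than the cluster. I do not prove non-radial stability for large $\chi$. The constants $\eta,\alpha_0,\chi_0,\delta_0$ are not explicit.

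The main step for Theorem 1 is to show that the derivative of the tumbling flux is invariant under a Markov kernel (§3). Theorem 3(b) combines a diffusion limit in operator norm (§6) with a maximum principle in each spherical harmonic sector (§7).

## 2. Preliminaries

### The signal

Let $K$ be the Green function of $-\Delta+\alpha$. If $Y$ is a spherical harmonic of degree $\ell$ (for $d=1$, $Y=1$ or $\operatorname{sgn}x$), then $K*(n(r)Y)=(K_\ell n)Y$, where

$$K_\ell n(r)=\int_0^\infty G_\ell(r,R)n(R)R^{d-1}dR,$$
$$G_\ell(r,R)=(rR)^{1-d/2}\,\mathsf I_{\ell+d/2-1}\big(\sqrt\alpha\min(r,R)\big)\,\mathsf K_{\ell+d/2-1}\big(\sqrt\alpha\max(r,R)\big).$$

The maximum principle gives $0<G_\ell<G_1$ for $\ell\ge2$. Put $\omega(r)=r(1+r)^{-(d+1)/2}e^{-\sqrt\alpha r}$. The asymptotics of the modified Bessel functions give, for compact $I\subset(0,\infty)$,

$$G_1(r,R)\ge c_I\,\omega(r)\quad(R\in I),\qquad G_1(r,R)\le C\omega(r)e^{\sqrt\alpha R}\quad(r\ge1). \tag{2}$$

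For radial $\rho$, split $S=K_0\rho=S_<+S_>$ into the contributions of $R<r$ and $R>r$. Then

$$-S'=K_1(-\rho')=r^{1-d}\int_0^r(\rho-\alpha S)R^{d-1}dR=k_+S_<-k_-S_>, \tag{3}$$

where $k_\pm(r)>0$ do not depend on $\rho$ and tend to $\sqrt\alpha$ as $r\to\infty$.

### Frozen rates

Put $\lambda_\pm=1\pm\chi$ and $\lambda_*=1+\chi\operatorname{sgn}u$. A *rate* is a measurable function $\lambda(x,v)\in[\lambda_-,\lambda_+]$. Let $Qh=\langle h\rangle-h$ and $L_\lambda h=-v\cdot\nabla h+Q(\lambda h)$.

A steady state $F$ of $L_\lambda$ satisfies $F=T_\lambda g$, where $g=\langle\lambda F\rangle\asymp\rho$ and

$$T_\lambda g(x,v)=\int_0^\infty e^{-\int_0^s\lambda(x-s'v,v)ds'}g(x-sv)\,ds.$$

Substituting $y=x-sv$ gives, for any $g\ge0$,

$$c\,1_{B_3}*g\le\langle T_\lambda g\rangle\le\Gamma*g,\qquad \Gamma(y)=C\int_{|y|}^\infty s^{-d}e^{-\lambda_-s}ds. \tag{4}$$

Since $\Gamma\in L^1\cap L^p$ for some $p>1$, iterating the upper bound gives $\|F\|_\infty\le C(d,\chi)$. The lower bound gives $g>0$. For radial $F$ it also gives

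$$M(r')\le CM(r)\quad\text{for } r,r'\ge1,\ |r-r'|\le1,\qquad M(r):=\int_r^{r+1}\rho. \tag{5}$$

A radial steady state has zero flux, $\langle uF\rangle=0$, because $r^{d-1}\langle uF\rangle$ is constant and integrable.

Put $\operatorname{dist}(\lambda)=\sup\frac{|x\cdot v|}{1+|x|}|\lambda-\lambda_*|$. The following lemma adapts the method of [1, 3].

**Lemma 4.** There are $\eta_0,\gamma_0,\sigma,C>0$, depending on $d$ and $\chi$, such that every rate with $\operatorname{dist}(\lambda)\le\eta_0$ has a unique steady state $F_\lambda$, and $\|F_\lambda\|_{\gamma_0}\le C$. For $h\in X_{\gamma_0}$ of mass zero,

$$\|e^{tL_\lambda}h\|_{\gamma_0}\le Ce^{-\sigma t}\|h\|_{\gamma_0},\qquad \|h\|_{\gamma_0}\le C\|L_\lambda h\|_{\gamma_0}. \tag{6}$$

If $\lambda_n\to\lambda$ a.e. within this class, then $F_{\lambda_n}\to F_\lambda$ in $X_{\gamma_0}$.

*Proof.* We use Harris's theorem [9] in the following form. Suppose that $\Psi\ge c$ and $L^*\Psi\le C-c\Psi$. Suppose also that on each sublevel set of $\Psi$ the transition probabilities at some time have a common nonzero lower bound. Then there is a unique invariant probability, with exponential convergence in $\Psi$-weighted total variation. The constants depend only on these data.

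The minorisation is proved in [1, §2.2] using only $\lambda_-\le\lambda\le\lambda_+$. Put $[x]=(1+|x|^2)^{1/2}$, $m=v\cdot x/[x]$ and $\Psi=e^{\gamma_0[x]}(1+\gamma_0m/\lambda_*)$. Then

$$L_\lambda^*\Psi=\gamma_0e^{\gamma_0[x]}\Big(m\frac{\lambda_*-\lambda}{\lambda_*}-\frac{\lambda\chi\langle|m|\rangle}{1-\chi^2}+O(\gamma_0+[x]^{-1})\Big)\le C-c\Psi$$

for small $\eta_0,\gamma_0$. This proves the first inequality in (6), and integration in time gives the second. Finally, $L_{\lambda_n}(F_\lambda-F_{\lambda_n})=Q((\lambda_n-\lambda)F_\lambda)\to0$. ∎

We write $F_*=F_{\lambda_*}$, $\rho_*=\langle F_*\rangle$ and $S_*=K*\rho_*$.

### Existence of solutions for the sign response

Solve (1) stepwise, with the signal delayed by $1/n$ and with $\lambda=1$ on $[0,1/n]$. The approximations $f_n$ are dominated by the solution of $\partial_t\bar f+v\cdot\nabla\bar f=2\langle\bar f\rangle$. Hence a subsequence converges weakly in $L^1$ on bounded time intervals. The continuity equation gives equicontinuity in time, so $\nabla S_n\to\nabla S$ strongly in $L^1_{\rm loc}$. The weak limit of $\lambda_nf_n$ is therefore $\lambda f$ with $\lambda$ as required.

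## 3. Monotonicity and proof of Theorem 1(a)

Let $T=T_{\lambda_*}$ and $Pg=\langle\lambda_*Tg\rangle$. The operator $P$ preserves mass, and $g=\langle\lambda_*F_*\rangle$ is a fixed point. It does not preserve radial monotonicity. We repair this with a correction that vanishes on fixed points. The compensation between slow and fast cells used below was observed for $d=1$ in [6].

Let $1_R$ be the indicator of $B_R$.

**Lemma 5.** There is a continuous function $A$ with $0<A(r)\le1/(er)$ such that, for every $R>0$,

$$k_R:=-(P1_R)'-A\,(P1_R-1_R)\ge0\quad\text{in }\mathcal D'(0,\infty).$$

*Proof.* The variables $w=|v|$ and $\mu=|u|/w$ are independent. For $d=1$ we have $\mu=1$. For $d\ge2$, $\mu$ has density proportional to $(1-\mu^2)^{(d-3)/2}$ on $(0,1)$, and $E[1/w]=d/(d-1)\le2$. Put

$$a_\pm=\frac{\lambda_\pm}w,\quad t=a_+\mu,\quad z=r\mu,\quad Z=\big(R^2-r^2(1-\mu^2)\big)_+^{1/2},\quad N=\frac{2\chi}{\lambda_-}(1-e^{-a_-Z}).$$

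Let $f_+$ and $f_-$ be the values of $T1_R$ at outgoing and incoming velocities with the given $w,\mu$. Thus $2P1_R=E[\lambda_+f_++\lambda_-f_-]$. Integration along the backward ray gives

$$\begin{aligned}r<R:&\quad \lambda_-f_-=1-e^{-a_-(Z-z)},\qquad \lambda_+f_+=1-e^{-a_+z}(e^{-a_-Z}-N);\\ r>R:&\quad f_-=0,\qquad \lambda_+f_+=e^{-a_+z}\Phi,\qquad\Phi:=e^{a_+Z}-e^{-a_-Z}+N.\end{aligned} \tag{7}$$

Since $P1_R$ is continuous, it suffices to treat the two ranges separately. We repeatedly use Chebyshev's inequality: similarly monotone functions of one random variable have nonnegative covariance.

*Choice of $A$.* For $d=1$ put $\bar t=E[te^{-rt}]/E[e^{-rt}]$. For $d\ge2$ put $\bar t_w=E_\mu[te^{-rt}]/E_\mu[e^{-rt}]$, where $w$ is held fixed, and $\bar t=\bar t_1$. Define

$$A=\min\{\bar t,\ 1/(er)\}.$$

For $d\ge2$ we claim that

$$A\le\bar t_w\le\bar t/w\qquad(0<w\le1). \tag{8}$$

Let $\bar\mu(y)=E[\mu e^{-y\mu}]/E[e^{-y\mu}]$ and $H(y)=y\bar\mu(y)$, so that $r\bar t_w=H(r\lambda_+/w)$. The upper bound in (8) holds because $\bar\mu$ decreases. For the lower bound it suffices that $\min(H,1/e)$ be nondecreasing.

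Now $H(y)$ is the mean of the density proportional to $e^{-s}(1-s^2/y^2)^{(d-3)/2}$ on $(0,y)$. For $d\ge3$ this family has monotone likelihood ratio, so $H$ increases. For $d=2$ and $y\le1$, we have $H'=\bar\mu-y\operatorname{Var}\mu\ge\bar\mu(1-y)\ge0$, where the variance is taken under the tilted law. For $d=2$ and $y\ge1$, the density of $\mu$ is increasing. Hence $H(y)$ is at least its value for $d=3$, which is at least $1-1/(e-1)>1/e$. This proves (8).

*The range $r<R$.* Let
$$W=2-\lambda_+f_+-\lambda_-f_-=e^{-a_-Z}(e^{a_-z}+e^{-a_+z})-Ne^{-a_+z}.$$
It decreases in $Z$, and $Z$ is nonincreasing in $r$. Hence $\partial_rW\ge\mu\,\partial_zW$, and

$$2k_R=E[\partial_rW+AW]\ge E\big[N(t-A)e^{-rt}\big]+E\big[e^{-a_-Z}\big(A-(t-A)e^{-rt}\big)\big]. \tag{9}$$

Let $d\ge2$. For fixed $w$, both $N$ and $t$ increase with $\mu$. Chebyshev's inequality under the law tilted by $e^{-rt}$ gives
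$$E_\mu[N(t-A)e^{-rt}]\ge(\bar t_w-A)E_\mu[Ne^{-rt}]\ge0.$$

If $A=1/(er)$, the second term in (9) is nonnegative because $te^{-rt}\le A$. If $A=\bar t$, put $\beta(w)=E_\mu e^{-a_-Z-rt}$, which increases with $w$. Use Chebyshev's inequality in $\mu$, then (8), then Chebyshev's inequality in $w$. The second term is at least

$$E[e^{-a_-Z}(2A-t)e^{-rt}]\ge E[(2A-\bar t_w)\beta]\ge A\,E[(2-1/w)\beta]\ge A\,(2-E[1/w])\,E\beta\ge0.$$

For $d=1$ we have $Z=R$, so $N$ increases and $e^{-a_-Z}$ decreases with $t$. Chebyshev's inequality in $t$ handles the first term, and also the second if $A=\bar t$. If $A=1/(er)$, the second term is again pointwise nonnegative.

*The range $r>R$.* For $d\ge2$, use the impact parameter $p=r\sqrt{1-\mu^2}$ as variable:
$$r^{d-1}P1_R=C\,E_w\int_0^Re^{-a_+z}\,\Phi\,\mu^{-1}p^{d-2}dp.$$
At fixed $p$, the factor $\Phi$ does not depend on $r$, while $z$ and $\mu$ increase. Hence $-(P1_R)'\ge\frac{d-1}rP1_R\ge A\,P1_R$.

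For $d=1$, we have $2k_R=E[(t-A)e^{-rt}\Phi]\ge0$, since $\Phi$ increases with $t$. ∎

**Proposition 6.** The function $g$ is nonincreasing in $r$, and $\rho_*$ is strictly decreasing.

*Proof.* We first show that $g$ has locally bounded variation. For $\tau<1$ put
$$F_\tau=\tau^{-2d}F_*(x/\tau,v/\tau)1_{|v|<\tau},\qquad g_\tau=\langle\lambda_*F_\tau\rangle=\tau^{-d}g(x/\tau).$$
Then $L_{\lambda_*}F_\tau=(1-\tau^{-d}1_{|v|<\tau})g_\tau$, which has norm $O(1-\tau)$. By (6), $\|g_\tau-g\|_{L^1}\le C(1-\tau)$. So $x\cdot\nabla g$ is a finite measure, and

$$g=\int_0^\infty1_R\,\nu(dR),\qquad\nu=-g',\qquad\int R^d|\nu|(dR)<\infty.$$

Since $Pg=g$, we have $\nu=\int k_R\,\nu(dR)$. Lemma 5 therefore gives

$$|\nu|\le\int k_R\,|\nu|(dR). \tag{10}$$

Let $\phi(r)=\int_0^r\exp\big(\int_s^rA\big)s^{d-1}ds$. Then $\phi'-A\phi=r^{d-1}$, and $\phi\asymp r^d$ because $A\le1/(er)$. The function $P1_R$ is bounded, decays exponentially, and has the same mass as $1_R$. Integration by parts gives

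$$\int\phi\,k_R=\int_0^\infty r^{d-1}P1_R\,dr+\int_0^RA\phi\,dr=\phi(R).$$

Both sides of (10) thus have the same finite integral against $\phi$, so they are equal.

Put $\tilde g=\int1_R\,|\nu|(dR)$ and $y=P\tilde g-\tilde g$. Equality in (10) says that $y'+Ay=0$. So $y$ has one sign. It also has mass zero, so it vanishes. By the uniqueness in Lemma 4, $g$ is a positive multiple of the nonincreasing function $\tilde g$.

It follows that $\rho_*=\int\langle T1_R\rangle\,\nu(dR)$ with $\nu\ge0$. In (7), $f_\pm$ are nondecreasing in $Z$. For $r>R$ they are nonincreasing in $z$. For $r<R$,
$$w\,\partial_z(f_++f_-)=e^{-a_+z}(e^{-a_-Z}-N)-e^{-a_-(Z-z)}<0.$$
So $\langle T1_R\rangle$ is nonincreasing, and strictly decreasing on $(0,R)$. Since $g>0$, the support of $\nu$ is unbounded. Hence $\rho_*$ is strictly decreasing. ∎

By (2) and (3),

$$-S_*'\ge c\,\omega>0. \tag{11}$$

Thus $1-\chi\operatorname{sgn}(v\cdot\nabla S_*)=\lambda_*$, and $F_*$ solves (1). Any cluster with $S'<0$ has rate $\lambda_*$ and so equals $F_*$. This proves Theorem 1(a).

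## 4. Steep responses and radial stability

Evans and Yoldaş suggested a Schauder argument, and observed that moment bounds lose weight at each iteration [1, §4.1]. We propagate a pointwise lower bound on $-S'/S$ instead. At infinity it comes from a Liouville theorem, proved by the extreme-point method of Choquet and Deny.

Let $\pi$ be the law of $v_1$, and regard $\lambda_*$ as a function of $u\in[-1,1]$.

**Lemma 7.** Let $f$ be a nonnegative Radon measure on $\mathbb R\times[-1,1]$ such that
$$u\,\partial_xf+\lambda_*f=g\otimes\pi,\qquad g=\int\lambda_*f(\cdot,du),\qquad\int u\,f(\cdot,du)=0.$$
Then $\partial_x(e^{\chi x}f)\le0$.

*Proof.* Let $\mathcal K$ be the cone of such measures. Testing the equation shows that, for a bounded interval $I$,

$$f(I\times[-\delta,\delta])\le C\delta, \tag{12}$$

where $C$ is controlled by the mass near $I$. So the jump of $\lambda_*$ is harmless, and $\mathcal K$ is vaguely closed.

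By Duhamel's formula,
$$f=\Big(\int_0^\infty e^{-\lambda_*s}g(\cdot-su)\,ds\Big)\pi(du)+e^{-\lambda_*x/u}\,dx\,m(du)$$
for some measure $m\ge0$ on $\{u\ne0\}$. In particular $g\ge c\,1_{[-3,3]}*g$. Hence neighbouring unit intervals carry comparable masses, and $\mathcal K$ has a vaguely compact base. These masses grow at most exponentially, so $m$ is supported away from $u=0$. Consequently $\zeta*f\le C_\zeta f$ for every $0\le\zeta\in C_c^\infty(-1,1)$.

Suppose $f$ spans an extreme ray. Both $\zeta*f$ and $C_\zeta f-\zeta*f$ lie in $\mathcal K$, so $\zeta*f$ is a multiple of $f$ for every such $\zeta$. Therefore $f=e^{-kx}dx\,f_0(du)$ for some $k\in\mathbb R$. Multiplying the equation by $u$ and integrating gives $k\int u^2df_0=\chi\int|u|\,df_0$. Thus $k\ge\chi$. The Krein–Milman theorem extends the conclusion to all of $\mathcal K$. ∎

**Proposition 8.** There are $p>0$ and $\eta_1\in(0,\eta_0]$ such that, for every radial rate with $\operatorname{dist}(\lambda)\le\eta_1$, the signal $S=K*\langle F_\lambda\rangle$ satisfies
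$$-S'/S\ge p\,r/(1+r).$$

*Proof.* Otherwise there are radial rates with $\operatorname{dist}(\lambda_n)\to0$, and radii $r_n$, such that $q_n=-S_n'/S_n$ satisfies $q_n(r_n)<\frac1n\frac{r_n}{1+r_n}$. We pass to subsequences freely.

*Suppose that $r_n$ is bounded.* The functions $g_n$ are uniformly bounded and tend to $g$ in $L^1$, by Lemma 4. In
$$\rho_n-\rho_*=\langle T_{\lambda_n}(g_n-g)\rangle+\langle(T_{\lambda_n}-T)g\rangle,$$
the first term tends to zero uniformly, by (4). The second tends to zero along every convergent sequence $x_n$, by dominated convergence. Thus $\rho_n\to\rho_*$ locally uniformly. By (3), $S_n\to S_*$ and $S_n'/r\to S_*'/r$ uniformly on bounded sets. This contradicts (11).

*Suppose that $r_n\to\infty$.* Push $F_{\lambda_n}$ forward by $(x,v)\mapsto(|x|-r_n,u)$, and normalise the mass of $[0,1]\times[-1,1]$ to one. By (5), these measures have a nonzero vague limit. In the new variables,
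$$v\cdot\nabla=u\,\partial_r+r^{-1}(|v|^2-u^2)\,\partial_u.$$
The last term disappears in the limit. Testing the equation gives (12) for the limit, and $\lambda_n\to\lambda_*$ uniformly away from $u=0$. So the limit satisfies the hypotheses of Lemma 7. Therefore $\rho_n(r_n+\cdot)/M_n(r_n)$ converges vaguely to some $\bar\rho\ne0$ with $e^{\chi x}\bar\rho$ nonincreasing.

The same argument applies to any sequence $r_n'\ge r_n$. Hence, for large $n$, we have $M_n(r+1)\le M_n(r)$ for all $r\ge r_n$.

Now $G_0(r,r+x)(r+x)^{d-1}\to e^{-\sqrt\alpha|x|}/(2\sqrt\alpha)$ locally uniformly as $r\to\infty$. This kernel is at most $Ce^{-\sqrt\alpha x/2}$ for $x>0$ and $r\ge1$. Therefore

$$\limsup\frac{S_{n,>}(r_n)}{S_{n,<}(r_n)}\le\frac{\int_0^\infty e^{-\sqrt\alpha x}\bar\rho\,dx}{\int_{-\infty}^0e^{\sqrt\alpha x}\bar\rho\,dx}\le\frac{\sqrt\alpha}{\sqrt\alpha+\chi}<1.$$

By (3), $\liminf q_n(r_n)>0$, a contradiction. ∎

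**Proof of Theorem 1(b).** Give $C([0,\infty))$ the topology of locally uniform convergence. Let $\mathcal C$ be the closed convex set of functions $q\ge pr/(1+r)$. For $q\in\mathcal C$ put $\lambda_q=1+\chi\psi(q(r)u)$. Then
$$\operatorname{dist}(\lambda_q)\le\sup_{0\le m\le1}m\,(1-\psi(pm))\le\max(\eta,\eta/p)\le\eta_1$$
if $\eta$ is small.

Define $\mathcal T(q)=-S'/S$, where $S=K*\langle F_{\lambda_q}\rangle$. Proposition 8 gives $\mathcal T(\mathcal C)\subset\mathcal C$. The densities are uniformly bounded and tight. Hence the signals are bounded in $C^{1,1/2}$ and locally bounded below, and $\mathcal T(\mathcal C)$ is relatively compact.

If $q_n\to q$, then $\lambda_{q_n}\to\lambda_q$ a.e., because $q>0$ on $(0,\infty)$ and $\psi$ has only countably many jumps. So $\mathcal T$ is continuous, by Lemma 4. The Schauder–Tychonoff theorem gives a fixed point $q$, and $F_{\lambda_q}$ is the required cluster. ∎

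**Proof of Theorem 3(a).** If $f$ is radial and $|f-F_*|\le2\delta_0F_*$, then (3) gives $|S'-S_*'|\le C\delta_0\frac r{1+r}S_*$. For small $\delta_0$, Proposition 8 then yields $S'<0$, that is, $\lambda=\lambda_*$.

By (4) and Proposition 6, $F_*(x,v)\ge cg(r+1)\ge c'\rho_*(r)$. Hence $|L_\lambda F_*|\le CF_*$ for every rate. So $e^{\pm Ct}F_*$ are super- and subsolutions, whatever the rate.

Suppose that $|f(t_0)-F_*|\le\delta_0F_*$. Then $|f-F_*|\le2\delta_0F_*$ on a subsequent interval of fixed length. On that interval $\lambda=\lambda_*$, so positivity of the linear flow restores the bound $\delta_0F_*$. By induction $f(t)=e^{tL_{\lambda_*}}f(0)$ for all $t$, and (6) applies. ∎

## 5. Proof of Theorem 2(a)

Suppose that $F$ is a cluster. Throughout, $r$ is large, so that $q=-S'/S\ge0$ and $|\lambda-1|\le\kappa q|u|$. For smooth $\varphi(u,|v|)$, the steady equation gives

$$\langle u\varphi F\rangle'+\frac1r\Big\langle\big((d-1)u\varphi-(|v|^2-u^2)\partial_u\varphi\big)F\Big\rangle=\langle\varphi\rangle g-\langle\varphi\lambda F\rangle. \tag{13}$$

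Put $\Pi=\langle u^2F\rangle$. Nondecreasing approximations of $\varphi=1_{u>0}$ give $\langle u_+F\rangle'\ge-C\rho$. Since the flux vanishes, it follows that $\langle|u|F\rangle=2\langle u_+F\rangle\le CM(r)$. On the other hand, $F=T_\lambda g$ gives
$$\Pi(r)\ge c\int_{|y-x|<3}((y-x)\cdot\hat x)^2g(y)\,dy\ge c'M(r+1).$$
By (5) we conclude that $\langle|u|F\rangle\le C\Pi$.

Let $Y=du^2-|v|^2$, so that $\langle Y\rangle=0$. Taking $\varphi=u$ and $\varphi=Y$ in (13) gives

$$\Pi'+r^{-1}\langle YF\rangle\ge-\kappa q\Pi,\qquad \langle uYF\rangle'=-\langle YF\rangle+O\big((q+r^{-1})\Pi\big).$$

Therefore $\tilde\Pi=\Pi-r^{-1}\langle uYF\rangle=(1+O(1/r))\Pi$ satisfies
$$(\log\tilde\Pi)'\ge-(\kappa+C/r)q-C/r^2.$$

Fix $\kappa'\in(\kappa,1)$. Integration gives $\rho\ge\Pi\ge cS^{\kappa'}$ for large $r$. Since $S$ is nonincreasing there,
$$S(r)\ge cM(r-1)\ge c'S(r)^{\kappa'}.$$
So $S$ is bounded below at infinity, contradicting $S\in L^1$. ∎

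## 6. A diffusion limit in operator norm

Write $\lambda=1+\varepsilon b$, and take $\varepsilon^2t$ and $\varepsilon x$ as new variables, keeping mass one. Then

$$\partial_tf=\mathcal Af+\varepsilon^{-1}Q(bf),\qquad\mathcal A=-\varepsilon^{-1}v\cdot\nabla+\varepsilon^{-2}Q. \tag{14}$$

The parameter $\alpha$ becomes $\alpha/\varepsilon^2$, and $K$, $K_\ell$, $\omega$ now refer to this value. Put
$$U_t=e^{t\mathcal A},\qquad W_t=\varepsilon^{-1}U_tQ,\qquad H_t=e^{tD\Delta}.$$
Duhamel's formula reads $f(t)=U_tf(0)+\int_0^tW_{t-s}(bf)(s)\,ds$.

**Lemma 9.** Fix $\gamma,t_1>0$. As operators on $X_\gamma$, we have $\|U_t\|\le C$ and $\|W_t\|\le Ct^{-1/2}$ for $0<t\le t_1$ and small $\varepsilon$. For each $t>0$, as $\varepsilon\to0$,
$$U_t\to H_t\langle\,\cdot\,\rangle,\qquad W_t\to\nabla\cdot H_t\langle v\,\cdot\,\rangle\qquad\text{in operator norm.}$$

*Proof.* By translation invariance and superposition, it suffices to consider a particle starting from $(0,v)$. It tumbles $N$ times in $[0,t]$, where $N$ is Poisson with mean $t/\varepsilon^2$. Let $\varepsilon\ell_0,\dots,\varepsilon\ell_N$ be the durations of its runs. Given $N$, they are exchangeable. Let $V_1,\dots,V_N$ be the new velocities. For $N\ge1$ the final state is
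$$(\ell_0v+Y+\ell_NV_N,\ V_N),\qquad Y=\sum_{0<i<N}\ell_iV_i.$$

For fixed $k\in\mathbb R^d$, the function $\Psi=e^{k\cdot x}/(1-\varepsilon k\cdot v)$ satisfies $\mathcal A^*\Psi\le C|k|^2\Psi$ for small $\varepsilon$. This bounds $U_t$ and each exponential moment of the displacement. By Jensen's inequality it also bounds each exponential moment of $Y$. Moreover $\ell_0$ and $\ell_N$ are dominated by exponential variables of mean $\varepsilon$. Hence
$$\Xi=e^{\gamma(\ell_0+\ell_N)}E[e^{\gamma|Y|}\mid\ell]$$
is bounded in $L^2$.

Put $\Sigma^2=\sum_{0<i<N}\ell_i^2$. Given $\ell$ with $N\ge2$, the density $p$ of $Y$ is radial and log-concave, as a convolution of such densities. Let $p_1$ be its first marginal. A log-concave density on $\mathbb R$ is bounded by the reciprocal of its standard deviation. Hence $\int|\partial_1p|=2p_1(0)\le C/\Sigma$. Radial integration by parts also gives $\int(e^{\gamma r}-1)|\nabla p|\le C\int e^{\gamma r}p$.

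Changing $v$ translates the final position by at most $2\ell_0$. It therefore changes the final law, in weighted norm, by at most $CE[\Xi\min(1,\ell_0+\ell_0/\Sigma)]$. Exchangeability gives

$$E\min(1,\ell_0/\Sigma)^2\le2E\frac{\ell_0^2}{\ell_0^2+\Sigma^2}=2E\frac1{\max(N,1)}\le\frac{4\varepsilon^2}t.$$

The Cauchy–Schwarz inequality now gives $\|U_tQ\|\le C\varepsilon t^{-1/2}$, which is the bound on $W_t$.

As $\varepsilon\to0$, we have $\max\ell_i\to0$ and $\Sigma^2\to2t$ in probability. By Lindeberg's theorem and the gradient bound, $p$ converges in $L^1$, in probability, to the kernel of $H_t$. The moment bounds give convergence with the weight. Since $V_N$ is uniform and independent of $Y$, this proves the limit of $U_t$.

Finally, $Q^2=-Q$ gives $\varepsilon^2\partial_tW_t=-W_t-U_t(v\cdot\nabla)Q$. Thus, for $\tau>0$,

$$W_tH_\tau=\varepsilon^{-1}e^{-t/\varepsilon^2}QH_\tau-\varepsilon^{-2}\int_0^te^{-(t-s)/\varepsilon^2}U_s(v\cdot\nabla H_\tau)Q\,ds\ \longrightarrow\ \nabla\cdot H_{t+\tau}\langle v\,\cdot\,\rangle.$$

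Here we used that the limit of $U_s$ is uniform for $s$ near $t$, by the same proof. Since $H_\tau$ commutes with $W_t$, we have $W_t=U_{t/2}W_{t/2}=\langle W_{t/2}H_{t/2}\,\cdot\,\rangle+o(1)$. The second limit follows. ∎

**Corollary 10.** Fix $B,R_0$ and $0<\gamma<\gamma_1$. Consider radial $b(x,v)$ with $|b|\le B$ and $\langle vb\rangle=D\Theta(r)\hat x$, where $\Theta\ge\gamma_1$ for $r\ge R_0$. For small $\varepsilon$, (14) has a unique steady state $F_b^\varepsilon$ in $X_\gamma$, and it is continuous under a.e. convergence of $b$. As $\varepsilon\to0$, it tends in $X_\gamma$, uniformly in $b$, to the probability density $\rho_b\propto\exp(-\int_0^r\Theta)$.

*Proof.* Let $\mathcal L_bn=D\nabla\cdot(\nabla n+\Theta\hat xn)$. Apply Harris's theorem with $\Psi=e^{\gamma[x]}$ and the Gaussian lower bound for bounded drifts [10]. It shows that $e^{t\mathcal L_b}$ decays exponentially on mass-zero functions in $X_\gamma$, uniformly in $b$.

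Lemma 9, Duhamel's formula and Gronwall's inequality with kernel $(t-s)^{-1/2}$ show that the time-$t$ map of (14) tends to $e^{t\mathcal L_b}\langle\cdot\rangle$ in norm, uniformly in $b$. For a fixed large $t$ and small $\varepsilon$, this map is therefore a $\frac12$-contraction on probability densities in $X_\gamma$. It moves $\rho_b$ by $o(1)$. Its unique fixed point is stationary, because the map commutes with the flow. Continuity in $b$ follows from Duhamel's formula, dominated convergence and the contraction property. ∎

**Proof of Theorem 2(b).** Take $\varepsilon=\sqrt\alpha$, so that the signal equation is $(1-\Delta)S=\rho$. For a slope $q(r)$, the bias is $b=\varepsilon^{-1}\chi\psi(\varepsilon qu)$. It satisfies $|b|\le B$, and $\Theta\ge\kappa\min(q,1)$ wherever $q\ge0$.

Choose $p,\tau\in(0,1)$ and $\gamma$ with $1<\gamma<\kappa(1-\tau)p$. Put
$$\underline q=\frac{p\eta r}{\sqrt{1+\eta^2r^2}},\qquad\underline S=e^{-\int_0^r\underline q},\qquad\underline\rho=(1-\Delta)\underline S=w\underline S.$$
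Here $w=1-\underline q^2+\underline q'+(d-1)\underline q/r\ge1-p^2$, and $|w'|\le C\eta\underline q$. Fix $\eta$ so small that $-\underline\rho'/\underline\rho\le\kappa(1-\tau)\underline q$.

For small $r_0>0$, let $\mathcal C$ be the set of continuous $q$ with $q\ge(1-\tau)\underline q$ on $[r_0,\infty)$. Corollary 10 applies uniformly on $\mathcal C$. For $q\in\mathcal C$, the ratio $\rho_b/\underline\rho$ is nonincreasing on $[r_0,\infty)$.

Modify $\rho_b$ on $[0,r_0]$ by extending this ratio as a constant, and call the result $\tilde\rho$. The logarithmic derivatives are bounded, so $\|\tilde\rho-\rho_b\|_\gamma\le Cr_0^{d+1}$. Since $\tilde\rho/\underline\rho$ is nonincreasing, $\tilde S=K*\tilde\rho$ satisfies $\tilde S_</\tilde S_>\ge\underline S_</\underline S_>$. By (3), $-\tilde S'/\tilde S\ge\underline q$.

We have $|\tilde S'|\le C\tilde S$. For radial $n$ and $r\ge r_0$, the formula for $G_0$ and $\gamma>1$ give
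$$|K*n|+|(K*n)'|\le Cr_0^{1-d}\|n\|_\gamma\,\tilde S.$$
Apply this to $n=\langle F_b^\varepsilon\rangle-\tilde\rho$. The signal $S$ of $F_b^\varepsilon$ then satisfies
$$-S'/S\ge\underline q-Cr_0^2-o(1)\qquad\text{on }[r_0,\infty).$$
Since $\underline q(r_0)\asymp r_0$, the right side is at least $(1-\tau)\underline q$ if first $r_0$ and then $\varepsilon$ are small. So $q\mapsto-S'/S$ maps $\mathcal C$ into itself. For fixed $\varepsilon$ it is continuous and has relatively compact image, as in §4. A fixed point gives a cluster. ∎

## 7. The limiting linearised equation

From now on $\psi=\operatorname{sgn}$ and $\varepsilon=\chi$. The signal equation is $(a-\Delta)S=\rho$, with $\sqrt a<\gamma<\theta$. Write $\|\cdot\|=\|\cdot\|_\gamma$ and $b_*=\operatorname{sgn}u$, so that $\langle vb_*\rangle=D\theta\hat x$.

Let $F_\varepsilon$ be the rescaled $F_*$, with signal $S_\varepsilon$. Let $\rho_0\propto e^{-\theta r}$ have mass one, and put $S_0=K*\rho_0$. By (2) and (3), $|S_0'|=\theta K_1\rho_0\asymp\omega$.

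**Lemma 11.** For every $\gamma'<\theta$, $\sup e^{\gamma'r}|F_\varepsilon-\rho_0|\to0$. Moreover $S_\varepsilon'/S_0'\to1$ uniformly.

*Proof.* We begin in the original variables. Since $g$ is nonincreasing,
$$F_*=\int_0^\infty e^{-s}g(x-sv)\,ds+O(\chi g(0)).$$
Letting $x\to0$ in $g=\langle\lambda_*F_*\rangle$ gives $\int e^{-s}\langle g(0)-g(sv)\rangle ds\le C\chi g(0)$. Hence $g(0)-g(3)\le C\chi g(0)$.

The vanishing of the flux gives
$$\int_0^\infty e^{-s}\big\langle u_+\big(g(x-sv)-g(x+sv)\big)\big\rangle ds\le C\chi g(0).$$
The integrand is nonnegative. If $r\ge3$, $2\le s\le3$ and $u\ge\frac12$, then $|x-sv|\le r$ and $|x+sv|\ge r+1$. So $g(r)-g(r+1)\le C\chi g(0)$ for $r\ge3$. In rescaled variables these bounds give

$$g_\varepsilon(0)-g_\varepsilon(r)\le C(\varepsilon+r)g_\varepsilon(0). \tag{15}$$

By Corollary 10, $g_\varepsilon\to\rho_0$ in $X_{\gamma'}$ for all $\gamma'<\theta$. Monotonicity upgrades this to locally uniform convergence on $r>0$, with $g_\varepsilon\le Ce^{-\gamma'r}$ for $r\ge1$. By (15), the convergence is uniform up to $r=0$. Since $\gamma'$ is arbitrary, it is also uniform with weights.

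Finally, $F_\varepsilon$ lies between the two integrals $\int_0^\infty e^{-\lambda_\pm s}g_\varepsilon(x-\varepsilon sv)\,ds$. This proves the first claim. Then (3) gives $|S_\varepsilon'-S_0'|\le o(1)\,\omega$. ∎

Below, $\perp$ denotes the component orthogonal to $x$, and $\square$ ranges over the unit lattice cubes.

**Lemma 12.** Let $\zeta=(\nabla K*n)/\omega$ and $\beta>0$. Then

$$\sup_\square\int_\square\min(r,1)|\zeta|\le C\|n\|,\qquad\int e^{-\beta r}\big(|\zeta^\perp|+1_{|\zeta|\ge1}\big)\le C\|n\|. \tag{16}$$

If $|n|\le e^{-\gamma r}$, or if $d=1$ and $\|n\|\le1$, then $|\zeta|\le C(1+1/r)$.

*Proof.* Let $\varpi(x)=(1+r)^{-(d-1)/2}e^{-\sqrt ar}\asymp\omega/\min(r,1)$. We have $|\nabla K|\le C\varpi$ for $r\ge1$, and $|\nabla K|\le Cr^{1-d}$ everywhere. Since $\gamma>\sqrt a$, we also have $\varpi(x-y)\le C\varpi(x)e^{\gamma''|y|}$ for some $\gamma''<\gamma$. These facts give the cube estimate and the last claim. Summing over cubes gives the second estimate outside $B_1$.

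For $d\ge2$, the component of $x-y$ orthogonal to $x$ has length at most $\min(|y|,|x-y|)$. The integral
$$\int_{\mathbb R^d}\frac{\min(|y|,|x-y|)}{|x|\,|x-y|^d}\,dx$$
is finite and, by scaling, independent of $y\neq0$. This bounds $\int_{B_1}|\zeta^\perp|$.

Finally, for $E=B_1\cap\{|\zeta|\ge1\}$, rearrangement gives
$$c|E|^{1+1/d}\le\int_E|x|\le C\int_E|\nabla K*n|\le C|E|^{1/d}\|n\|_{L^1}.$$
Hence $|E|\le C\|n\|$. ∎

Define

$$\mathcal Bn=-D\theta\rho_0\frac{(\nabla K*n)^\perp}{|S_0'|}\quad(d\ge2),\qquad\mathcal Bn=-2D\theta\rho_0(0)\frac{(K*n)'(0)}{|S_0''(0)|}\,\delta_{x=0}\quad(d=1).$$

Put $\mathcal L=\mathcal L_{b_*}$ and $\mathcal M=\mathcal L+\nabla\cdot\mathcal B$. By (16), $\mathcal B$ maps $X_\gamma$ boundedly into the measures with weight $e^{\gamma'r}$, for every $\gamma'<\theta$. So the equation

$$n(t)=H_tn(0)+\int_0^t\nabla\cdot H_{t-s}\big(D\theta\hat xn+\mathcal Bn\big)(s)\,ds \tag{17}$$

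defines a strongly continuous, mass-preserving semigroup $e^{t\mathcal M}$ on the $v$-independent functions in $X_\gamma$.

**Proposition 13.** There are $C,\sigma>0$ and a bounded linear map $n\mapsto y(n)\in\mathbb R^d$ such that, for $n$ of mass zero,
$$\|e^{t\mathcal M}n+y(n)\cdot\nabla\rho_0\|\le Ce^{-\sigma t}\|n\|.$$

*Proof.* The operator $\nabla\cdot H_t\mathcal B$ is compact, since it gains both weight and regularity. Expanding (17) in its Picard series shows that $e^{t\mathcal M}-e^{t\mathcal L}$ is compact. The semigroup $e^{t\mathcal L}$ converges exponentially to a rank-one projection. Hence $e^{t\mathcal M}$ is quasi-compact.

By [11, Theorem V.3.7], a quasi-compact semigroup decays exponentially apart from a finite-dimensional part. That part is spanned by generalised eigenfunctions with eigenvalues $\operatorname{Re}z\ge0$. It therefore suffices to show that every such eigenvalue is zero, that $\ker\mathcal M\subset\operatorname{span}(\rho_0,\partial_i\rho_0)$, and that there is no Jordan block.

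Since $\mathcal M$ commutes with $O(d)$, we may work in one spherical harmonic sector. For $\ell=0$ we have $\mathcal M=\mathcal L$, and the claims hold. For $\ell\ge1$, write $n=\rho_0\varphi(r)Y$.

*The case $d=1$.* The eigenvalue equation is $z\varphi/D=\varphi''-\theta\varphi'$ on $r>0$. Matching the Dirac mass with the jump of the odd function $n$ gives

$$\varphi(0+)=(\sqrt a+\theta)\int_0^\infty e^{-(\sqrt a+\theta)r}\varphi\,dr. \tag{18}$$

Integrability forces $\varphi$ to be a multiple of $e^{-kr}$, with $\operatorname{Re}k\ge0$ and $z=D(k^2+\theta k)$. Then (18) gives $k=0$. So $z=0$ and $n$ is a multiple of $\rho_0'$. A Jordan block would give $\varphi''-\theta\varphi'=1$, hence $\varphi=\varphi(0+)-r/\theta$. This violates (18).

*The case $d\ge2$.* Put $\Lambda=\ell(\ell+d-2)\ge d-1$ and $J_\ell\varphi=K_\ell(\rho_0\varphi)/K_1\rho_0$. On $r>0$ we have $\mathcal Mn=D\rho_0Y\,\mathcal M_\ell\varphi$, where

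$$\mathcal M_\ell\varphi=\varphi''+\Big(\frac{d-1}r-\theta\Big)\varphi'+\frac\Lambda{r^2}(J_\ell\varphi-\varphi).$$

Note that $J_11=1$ and $|J_\ell\varphi|\le J_1|\varphi|$.

Generalised eigenfunctions belong to $L^p_{\rm loc}(\mathbb R^d)$ for every finite $p$. Indeed, $\Delta n\in L^1+\nabla\cdot L^1$ gives this for $p<d/(d-1)$. If $n\in L^p_{\rm loc}$ with $1<p<d$, then $\nabla K*n\in W^{1,p}_{\rm loc}$. Hardy's inequality gives $\mathcal Bn\in L^p_{\rm loc}$, and so $n\in W^{1,p}_{\rm loc}$. Now iterate with Sobolev's embedding.

**Claim.** Let $\xi$ be real and continuous on $(0,\infty)$, with $\rho_0\xi\in X_\gamma\cap L^p_{\rm loc}(\mathbb R^d)$ for all finite $p$. Suppose that, in distributions,
$$\xi''+\Big(\frac{d-1}r-\theta\Big)\xi'+\frac\Lambda{r^2}(J_1\xi-\xi)\ge0.$$
Then $\xi$ is constant.

To prove this, note first that $J_1\xi$ is bounded. For $r\ge1$ this follows from (2). Near zero it holds because $K*(\rho_0\xi\hat x_1)$ is $C^1$ and vanishes at the origin.

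Put $M=\sup J_1\xi$, $\xi_1=(\xi-M)_+$ and $m=r^{d-1}e^{-\theta r}$. Kato's inequality gives $(m\xi_1')'\ge(d-1)r^{-2}m\xi_1$. Hence $\mathcal W=mr^2(\xi_1/r)'$ satisfies $\mathcal W'\ge\theta m\xi_1\ge0$.

- If $\mathcal W$ is positive somewhere, then $\rho_0\xi_1\ge cr^{-d}$ at infinity. This contradicts $\rho_0\xi\in X_\gamma$.
- If $\mathcal W$ is negative somewhere, then $\xi_1\ge cr^{1-d}$ near zero. This contradicts the local $L^p$ bounds.

So $\mathcal W=0$, which forces $\xi_1=0$, that is, $\xi\le M$. By (2), for every $r$ and every compact interval $I\subset(0,\infty)$,
$$M-J_1\xi(r)=J_1(M-\xi)(r)\ge c_I\int_I(M-\xi).$$
Taking the infimum over $r$ gives $\xi\equiv M$. This proves the claim.

Now let $\mathcal M_\ell\varphi=z\varphi/D$ with $\operatorname{Re}z\ge0$ and $\varphi\neq0$. By Kato's inequality the claim applies to $|\varphi|$, so we may assume $|\varphi|\equiv1$. Multiply the equation by $\bar\varphi$ and take real parts:
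$$\operatorname{Re}z/D+|\varphi'|^2+\Lambda r^{-2}\big(1-\operatorname{Re}(\bar\varphi J_\ell\varphi)\big)=0.$$
All three terms are nonnegative. So $\varphi$ is constant and $J_\ell1=1$. Since $G_\ell<G_1$ for $\ell\ge2$, this forces $\ell=1$. Then $z=0$ and $n\in\operatorname{span}(\partial_i\rho_0)$.

A Jordan block would give a real solution of $\mathcal M_1\varphi=1$. By the claim it would be constant, which is impossible because $\mathcal M_11=0$. ∎

## 8. Proof of Theorem 3(b)

We linearise the discontinuous nonlinearity along sequences in which both $\varepsilon$ and the size of the perturbation tend to zero.

Put $|\!|\!|h|\!|\!|=\sum_\square\sup_{\square\times V}e^{\gamma r}|h|$. Call a sequence $(h_n)$ *tame* if, for each $\eta>0$, it can be split as $h_n'+h_n''$ with $\sup_n|\!|\!|h_n'|\!|\!|<\infty$ and $\limsup\|h_n''\|\le\eta$.

For $f=F_\varepsilon+\delta h$, let $b$ be the corresponding bias, and put
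$$\mathcal N=\delta^{-1}(b-b_*)f.$$

**Lemma 14.** For small $\varepsilon$ we have $\|\mathcal N\|\le C\|h\|$. If $\varepsilon_n,\delta_n\to0$ and $(h_n)$ is tame, then for every $t>0$,
$$\big\|\nabla\cdot H_t\big(\langle v\mathcal N_n\rangle-\mathcal B\langle h_n\rangle\big)\big\|\to0.$$

*Proof.* Put $\zeta=\nabla K*\langle h\rangle/|S_\varepsilon'|$ and $\xi=\delta\zeta$. Then $b=\operatorname{sgn}(v\cdot(\hat x-\xi))$ wherever the argument is nonzero. For $|\xi|\le\frac12$, elementary geometry gives

$$\langle|b-b_*|\rangle\le C|\xi^\perp|,\qquad\langle v(b-b_*)\rangle=D\theta\Big(\frac{\hat x-\xi}{|\hat x-\xi|}-\hat x\Big)=-D\theta\xi^\perp+O(|\xi||\xi^\perp|). \tag{19}$$

Fix $\beta\in(0,\theta-\gamma)$. By Lemmas 11 and 12,
$$\|(b-b_*)F_\varepsilon\|\le C\int e^{-\beta r}\big(|\xi^\perp|+1_{|\xi|>1/2}\big)\le C\delta\|h\|.$$
Since $|b-b_*|\le2$, the first assertion follows.

Now take a tame sequence and drop the index $n$. Split $h=h'+h''$, and correspondingly $\zeta=\zeta'+\zeta''$. Lemma 12 gives $|\zeta'|\le C_\eta(1+1/r)$ and

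$$\sup_\square\int_\square\min(|\xi|,1)\to0. \tag{20}$$

By (19) and (20), $\|(b-b_*)h'\|\to0$. Hence $\limsup\|(b-b_*)h\|\le2\eta$ for every $\eta$. It remains to treat $\delta^{-1}(b-b_*)F_\varepsilon$.

*Let $d\ge2$.* By (19) and Lemma 11,

$$\big\|\delta^{-1}\langle v(b-b_*)F_\varepsilon\rangle-\mathcal B\langle h\rangle\big\|\le o(1)+C\int e^{-\beta r}\Big(\min(|\xi|,1)|\zeta^\perp|+\delta^{-1}1_{|\xi|>1/2}\Big).$$

Use $1_{|\xi|>1/2}\le1_{\delta|\zeta'|>1/4}+1_{\delta|\zeta''|>1/4}$. By (16), the terms involving $\zeta''$ contribute at most $C\eta+o(1)$. The first term involving $\zeta'$ tends to zero by (20), because $e^{-\beta r}(1+1/r)$ is integrable. The second is $O(\delta^{d-1})$. Letting $\eta\to0$ proves the assertion.

*Let $d=1$.* By Lemma 12, $b=b_*$ outside $\{|x|\le C\delta\}$. Put $s=K*\langle h\rangle$. Since $s''=as-\langle h\rangle$, tameness gives $s'(x)=s'(0)+o(1)$ on this interval. There, the signal satisfies
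$$S'(x)=-|S_0''(0)|(x-\delta X)+o(\delta),\qquad X=s'(0)/|S_0''(0)|.$$
So $b=\operatorname{sgn}(v(x-\delta X))$ outside a set of length $o(\delta)$. Therefore $\delta^{-1}\langle v(b-b_*)F_\varepsilon\rangle$ is bounded in $L^1$, has support shrinking to zero, and has integral $-2D\theta\rho_0(0)X+o(1)$. Convolution with the derivative of the heat kernel gives the assertion. ∎

**Proposition 15.** Let $f=F_\varepsilon+\delta h$ be a solution with $\|h(0)\|=1$. For each $t_1$ and small $\varepsilon$, we have $\|h(t)\|\le C(t_1)$ on $[0,t_1]$. Along any sequence of such solutions with $\varepsilon_n,\delta_n\to0$,
$$\|h_n(t)-e^{t\mathcal M}\langle h_n(0)\rangle\|\to0\qquad\text{for every }t>0.$$

*Proof.* Velocities and rates are bounded, so $h$ is locally bounded in $X_\gamma$. It satisfies
$$h(t)=U_th(0)+\int_0^tW_{t-s}(b_*h+\mathcal N)(s)\,ds.$$
Lemmas 9 and 14, with the singular Gronwall inequality, give the uniform bound. By Lemma 9 and dominated convergence,

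$$h_n(t)=H_t\langle h_n(0)\rangle+\int_0^t\nabla\cdot H_{t-s}\langle v(b_*h_n+\mathcal N_n)\rangle(s)\,ds+e_n(t). \tag{21}$$

Here $\|e_n(t)\|$ is bounded on $[0,t_1]$ and tends to zero for each $t>0$. In particular $h_n(t)-\langle h_n(t)\rangle\to0$.

For times in $[\tau,t_1]$, the operators $H_t$ and $\nabla H_t$ are uniformly bounded from $\|\cdot\|$ to $|\!|\!|\cdot|\!|\!|$. The part $s>t-\tau$ of the integral in (21) has norm $O(\sqrt\tau)$. So $(h_n(t))$ is tame for every $t>0$.

We may now apply Lemma 14 under the integral in (21). It shows that $\langle h_n\rangle$ satisfies (17) up to a bounded error that tends to zero for each $t>0$. The singular Gronwall inequality completes the proof. ∎

**Translations.** If $\varepsilon_n\to0$ and $0\ne y_n\to0$, then

$$F_{\varepsilon_n}(\cdot-y_n)-F_{\varepsilon_n}=-y_n\cdot\nabla\rho_0+o(|y_n|)\quad\text{in }X_\gamma. \tag{22}$$

To see this, write the left side as $\delta_nh_n$ with $\|h_n\|=1$. Lemma 11 gives $\delta_n\to0$. A translate of $F_{\varepsilon_n}$ is a stationary solution. So Propositions 13 and 15 give
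$$\limsup\|h_n+y(\langle h_n\rangle)\cdot\nabla\rho_0\|\le Ce^{-\sigma t}$$
for every $t$, and this limit is zero. Taking first moments gives $y(\langle h_n\rangle)=y_n/\delta_n+o(1)$. Since $\|h_n\|=1$, we get $\delta_n\asymp|y_n|$, and (22) follows.

**Conclusion.** Fix $t_1$ such that $Ce^{-\sigma t_1}\le\frac18$ in Proposition 13. We claim that there are $\chi_0,\delta_0>0$ such that, if $\varepsilon<\chi_0$ and $\delta=\|f(0)-F_\varepsilon\|\le\delta_0$, then

$$\|f(t_1)-F_\varepsilon(\cdot-y)\|\le\delta/4,\qquad y=y(\langle f(0)-F_\varepsilon\rangle),\qquad|y|\le C\delta. \tag{23}$$

Otherwise there would be counterexamples with $\varepsilon_n,\delta_n\to0$. Along them, Propositions 13 and 15 and (22) bound the left side by $(\frac18+o(1))\delta_n$, a contradiction. If $\delta=0$, the Gronwall estimate in Proposition 15 gives $f\equiv F_\varepsilon$.

Decrease $\delta_0$ so that $e^{\gamma|y|}\le2$. After we move the origin to $y$, the distance from $f(t_1)$ to $F_\varepsilon$ is at most $\delta/2$. We can therefore iterate (23).

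The successive shifts are $O(2^{-k}\delta)$, and their sum $x_\infty$ is $O(\delta)$. Proposition 15 controls the intermediate times. By (22), $\|F_\varepsilon(\cdot-y)-F_\varepsilon\|\le C|y|$ for small $\varepsilon$ and $y$. Hence

$$\|f(t)-F_\varepsilon(\cdot-x_\infty)\|\le C\delta\,2^{-t/t_1}.$$

Returning to the original variables proves Theorem 3(b). ∎

## References

1. J. Evans, H. Yoldaş, *On the asymptotic behaviour of a run and tumble equation for bacterial chemotaxis*, SIAM J. Math. Anal. 55 (2023); arXiv:2103.16524.
2. V. Calvez, G. Raoul, C. Schmeiser, *Confinement by biased velocity jumps: aggregation of Escherichia coli*, Kinet. Relat. Models 8 (2015).
3. S. Mischler, Q. Weng, *On a linear runs and tumbles equation*, Kinet. Relat. Models 10 (2017); arXiv:1602.03474.
4. J. Evans, H. Yoldaş, *Trend to equilibrium for run and tumble equations with non-uniform tumbling kernels*, arXiv:2307.03469.
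5. É. Bouin, J. Evans, L. Ziviani, *Sub-exponential tails in biased run and tumble equations with unbounded velocities*, arXiv:2505.08061.
6. V. Calvez, *Chemotactic waves of bacteria at the mesoscale*, J. Eur. Math. Soc. 22 (2020); arXiv:1607.00429.
7. V. Calvez, F. Hoffmann, *Nonlinear stability of chemotactic clustering with discontinuous advection*, arXiv:2009.11048.
8. V. Calvez, G. Favre, F. Hoffmann, *Stability analysis for a kinetic bacterial chemotaxis model*, preprint.
9. M. Hairer, J. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. 63 (2011).
10. D. G. Aronson, *Non-negative solutions of linear parabolic equations*, Ann. Scuola Norm. Sup. Pisa 22 (1968).
11. K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
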